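\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{pithm}{Structure Theorem}

\DeclareMathOperator{\GL}{\mathsf{GL}}
\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newcommand{\field}{\Bbbk}

\begin{document}

\title[Invariants of relatively free algebras]{Finite generation of invariants of generic matrices and other relatively free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a finite group acting linearly on a relatively free associative algebra of finite rank over an infinite field has finitely generated invariants. The answer covers all varieties and all characteristics. For generic $m\times m$ matrices, the condition is that no nonscalar element of the group fixes a nonzero tensor of positive degree less than $m$. This interpolates between Noether's theorem and the theorem of Dicks, Formanek and Kharchenko on free algebras, and it completes partial results of Fisher and Montgomery, Guralnick, and Formanek and Schofield.
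\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a vector space of finite dimension over an infinite field $\field$. Factoring the tensor algebra of $V$ by the polynomial identities of a variety of associative algebras produces a graded algebra $R$, called a relatively free algebra. Polynomial algebras, free algebras and algebras of generic matrices all arise in this way. Every finite subgroup $G$ of $\GL(V)$ acts on $R$, and the first question of invariant theory is whether the algebra $R^G$ of fixed elements is finitely generated.

The two extreme varieties give opposite answers. For the polynomial algebra, $R^G$ is always finitely generated, by Noether~\cite{eN26}. For the free algebra, Dicks and Formanek~\cite{DF82} and Kharchenko~\cite{vK84} proved that only groups of scalars have this property. In the same paper Kharchenko described, in characteristic zero, the varieties in which $R^G$ is finitely generated for \emph{all} $V$ and $G$. They are those whose finitely generated algebras satisfy the maximum condition on ideals, a class studied by L'vov~\cite{iL69}. Domokos and Drensky later found degree bounds for these varieties~\cite{DD16} and proved the corresponding theorem for reductive groups~\cite{DD98}.

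In the remaining varieties the answer depends on the group, and the test case has been the algebra of generic $m\times m$ matrices. Fisher and Montgomery~\cite{FM86}, for cyclic groups, and Guralnick~\cite{rG85}, more generally, showed that the invariants of a nonscalar group are not finitely generated when $m$ is large compared with its order. On the other hand, Formanek and Schofield~\cite{FS85} found that every finite subgroup of $\SL(2,\field)$ of order invertible in $\field$ has finitely generated invariants on two generic $2\times 2$ matrices. The problem of deciding which behavior occurs for given $G$ and $m$ dates from these papers; see~\cite{eF85} for a survey of the subject at that time. To our knowledge it has remained open.

Here we solve this problem, together with the same problem for every other variety. We attach to a variety a number $\nu$, obtained by deleting the first and last letters from its identities. For $m\times m$ matrices, $\nu=m-1$. When $|G|$ is invertible in $\field$, we prove that $R^G$ is finitely generated if and only if no nonscalar element of $G$ fixes a nonzero element of $V^{\otimes s}$ with $1\leq s\leq\nu$. When $|G|$ is not invertible, $R^G$ is finitely generated if and only if the variety does not contain the upper triangular $2\times 2$ matrices. These two statements make up Theorem~\ref{th:main}.

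The proof shares one step with the argument used by Ferreira and Murakami~\cite{FM07} for Hopf algebra actions on free algebras, which descends from a proof by Dicks (see~\cite{pC85}) and from Koryukin's algebras with inserts~\cite{aK94}. That argument has two ingredients: finite generation forces every long invariant to begin with short ones, and an invariant may be inserted at any position in another. In a relatively free algebra the monomials are linearly dependent, so initial segments lose their meaning. What survives of a word is its first letter, its last letter, and the value of the rest on $\nu\times\nu$ matrices. We apply the first ingredient to these data in Lemma~\ref{le:initial}. Lemma~\ref{le:insert}, which serves to establish finite generation, resembles the second ingredient in that it inserts invariants between the letters of an identity. For $\nu=0$ the identity involved is essentially that of L'vov. The passage to the skew group algebra follows Montgomery and Small~\cite{MS81}, and its simple modules are handled by Clifford theory.

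\section{Notation}

Throughout, $\field$ is an infinite field of characteristic $p\geq 0$, and algebras are associative with $1$. Let $F=\field\langle x_1,x_2,\dots\rangle$ and let $\Gamma\ne F$ be a T-ideal, that is, an ideal stable under all endomorphisms of $F$. We allow $\Gamma=0$. An algebra \emph{satisfies} $\Gamma$ if every element of $\Gamma$ is an identity for it. Since $\field$ is infinite, $\Gamma$ contains the multihomogeneous components of its elements and lies in the commutator ideal of $F$.

Fix $d\geq 1$ and put
$$
V=\field x_1+\dots+\field x_d,\qquad T=\field\langle x_1,\dots,x_d\rangle,\qquad R=T/(\Gamma\cap T).
$$
The algebras $T$ and $R$ are graded, with $T_1=R_1=V$. For a graded algebra $B$ we write $B_+=\bigoplus_{n\geq 1}B_n$. If $B_0=\field$, then $B$ is finitely generated if and only if $B_+/B_+^2$ is finite-dimensional. We denote by $M_s(\field)$ the algebra of $s\times s$ matrices, with $M_0(\field)=0$, and by $U_2(\field)$ the algebra of upper triangular $2\times 2$ matrices.

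An element $f\in\Gamma$ has no terms of degree less than $2$, so it can be written uniquely as
$$
f=\sum_{i,j}x_if_{ij}x_j,\qquad f_{ij}\in F.
$$
We call the $f_{ij}$, for all $f\in\Gamma$, the \emph{inner cofactors} of $\Gamma$, and we set
$$
\nu=\nu(\Gamma)=\sup\{s\geq 0:\text{every inner cofactor of $\Gamma$ is an identity of $M_s(\field)$}\}.
$$
Clearly $M_s(\field)$ satisfies $\Gamma$ for all $s\leq\nu$. In particular, $\nu=\infty$ only for $\Gamma=0$.

\begin{proposition}\label{prop:nu}
If $m\geq 1$ and $M_m(\field)$ satisfies $\Gamma$, then $\nu\geq m-1$. Equality holds if $\Gamma$ consists of all identities of $M_m(\field)$.
\end{proposition}

\begin{proof}
Evaluate $f\in\Gamma$ at the block matrices
$$
x_l\mapsto\begin{pmatrix}0&tu_l\\ tv_l&a_l\end{pmatrix},
$$
where $t\in\field$, $a_l\in M_{m-1}(\field)$, the $u_l$ are rows and the $v_l$ are columns. The upper left entry of the result is a polynomial in $t$ whose coefficient of $t^2$ is $\sum_{i,j}u_if_{ij}(a_1,a_2,\dots)v_j$. This vanishes for all choices, so each $f_{ij}$ is an identity of $M_{m-1}(\field)$.

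By the Amitsur--Levitzki theorem, $M_m(\field)$ satisfies the standard identity of degree $2m$ and no nonzero identity of lower degree. The standard identity has a nonzero inner cofactor of degree $2m-2$, which gives the second assertion.
\end{proof}

Thus, if $c$ is the largest integer for which $M_c(\field)$ satisfies $\Gamma$, then $\nu$ is either $c-1$ or $c$.

The letter $G$ will always denote a finite subgroup of $\GL(V)$, acting on $T$ and on $R$ by graded automorphisms. The action is \emph{modular} if $|G|=0$ in $\field$. For a nonmodular action we have the projection $\pi=|G|^{-1}\sum_{g\in G}g$ onto the invariants.

A \emph{relation of length $s$} for $g\in G$, where $s\geq 1$, is an equality
$$
\lambda_1\lambda_2\cdots\lambda_s=1
$$
in which each $\lambda_i$ is an eigenvalue of $g$ on $V$, taken in the algebraic closure $\bar\field$. An eigenvalue may be repeated any number of times. Such a relation exists exactly when $g$ fixes a nonzero element of $V^{\otimes s}$.

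Because $\field$ is infinite, $\bar\field\otimes\Gamma$ is again a T-ideal, and the identities of $M_s(\field)$ and $U_2(\field)$ remain valid over $\bar\field$. Hence extension of scalars changes neither $\nu$ nor the condition that $U_2$ satisfies $\Gamma$. It also preserves the dimension of $R^G_+/(R^G_+)^2$. In the proofs below we therefore assume that $\field$ is algebraically closed.

We shall use the following classical results, for which we refer to \cite{DF04} and \cite{lR80}. The second is the Razmyslov--Kemer--Braun theorem~\cite{aB84} and the third is Shirshov's height theorem.

\begin{pithm}
Let $A$ be a finitely generated $\field$-algebra satisfying a nonzero polynomial identity. Then
\begin{enumerate}
\item every simple $A$-module is finite-dimensional;
\item the Jacobson radical of $A$ is nilpotent;
\item there are a finite set $\Omega\subseteq A$ and an integer $h$ such that $A$ is spanned by the products $w_1^{n_1}\cdots w_h^{n_h}$, with $w_i\in\Omega$ and $n_i\geq 0$;
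\item every full matrix algebra over $A$ satisfies a nonzero polynomial identity.\qed
\end{enumerate}
\end{pithm}

\section{Actions without short relations}

We first prove that the absence of short relations is sufficient for finite generation. The following lemma isolates one inner cofactor of an identity by making all the other terms begin or end with an invariant.

\begin{lemma}\label{le:insert}
Suppose that the action of $G$ is nonmodular. Let $u(x_1,\dots,x_n)$ be an inner cofactor of $\Gamma$, let $z\in R^G_+$ and let $r_1,\dots,r_n\in R$. Then
$$
\pi\big(az\,u(zr_1z,\dots,zr_nz)\,zb\big)\in(R^G_+)^2,\qquad\text{for all $a,b\in R_+$.}
$$
\end{lemma}

\begin{proof}
Let $u=f_{ij}$, with $f\in\Gamma$. Enlarging $n$, we may suppose that $f$ involves only $x_1,\dots,x_n$. Take two further variables $y,y'$, substitute $x_l+\delta_{li}y+\delta_{lj}y'$ for $x_l$ in $f$, and extract the component of degree one in each of $y$ and $y'$. Whether or not $i=j$, the result is an element
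$$
yuy'+f'\in\Gamma,
$$
where each monomial of $f'$ either begins with a letter other than $y$ or ends with a letter other than $y'$.

Evaluate this identity in $R$ by $x_l\mapsto zr_lz$, $y\mapsto az$ and $y'\mapsto zb$. Monomials of the first kind are sent into $zR_+$, and those of the second kind into $R_+z$. Therefore
$$
az\,u(zr_1z,\dots,zr_nz)\,zb\in zR_++R_+z.
$$
Since $z$ is invariant, $\pi$ maps the right-hand side into $zR^G_++R^G_+z\subseteq(R^G_+)^2$.
\end{proof}

\begin{theorem}\label{th:fg}
Suppose that the action of $G$ is nonmodular and that no nonscalar element of $G$ has a relation of length at most $\nu$. Then $R^G$ is finitely generated.
\end{theorem}

\begin{proof}
If $\Gamma=0$, then $G$ consists of scalars, since every element of finite order has some relation. In that case $R^G$ is generated by $R_{|G|}$. So let $\Gamma\ne 0$, and choose an inner cofactor $u(x_1,\dots,x_n)$ which is not an identity of $M_{\nu+1}(\field)$.

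Let $A=R\#G$ be the skew group algebra, in which $gr=g(r)g$, graded with $G$ in degree $0$. It is finitely generated and embeds in $M_{|G|}(R)$, so the Structure Theorem applies to $A$ and to its quotients. Let $e=|G|^{-1}\sum_{g\in G}g\in A$. Then $ere=\pi(r)e$ for $r\in R$, and we have $eA_+=eR_+$ and $A_+e=R_+e$. Consider the two-sided ideal
$$
N=\{\alpha\in A: eA_+\alpha A_+e\subseteq(R^G_+)^2e\}.
$$
It contains $e$, because $eA_+e=R^G_+e$. By Lemma~\ref{le:insert},
\begin{equation}\label{eq:inN}
z\,u(zr_1z,\dots,zr_nz)\,z\in N,\qquad\text{for all $z\in R^G_+$ and $r_1,\dots,r_n\in R$.}
\end{equation}

It is enough to show that $N$ contains a power of $A_+$. Indeed, for all large $j$ we then have $R^G_{j+2}e=eA_1A_jA_1e\subseteq(R^G_+)^2e$, so that $R^G_+/(R^G_+)^2$ is finite-dimensional.

Suppose that $N$ contains no power of $A_+$. Then the image of $A_+$ is not contained in the Jacobson radical of $A/N$. Hence there is a finite-dimensional simple $A$-module $L$ with $NL=0$ and $A_+L=L$. As $A_+=VA$, this gives $VL=L$. Let $W$ be a simple $R$-submodule of $L$. Each $gW$ is a simple $R$-submodule and $L=\sum_{g\in G}gW$. So $L$ is semisimple over $R$, and $G$ permutes its isotypic components transitively. Let $L_0$ be the component containing $W$ and let $H$ be the stabilizer of $L_0$ in $G$. Since $W$ and $L_0$ are direct summands of $L$ over $R$, we have $VW=W$ and $VL_0=L_0$.

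We first bound $t=\dim W$. The image of $R$ in $\End(L)$ is semisimple. The image of $R_+$ is an ideal of it, and this ideal is not proper because $R_+L=L$. Thus some $r\in R_+$ acts as the identity on $L$. The same is true of each $g(r)=grg^{-1}$, and hence of $z=\pi(r)\in R^G_+$. By \eqref{eq:inN}, all values of $u$ on $R$ annihilate $L$. Since $R$ maps onto $\End(W)$, the polynomial $u$ is an identity of $M_t(\field)$. Therefore $t\leq\nu$.

Next we show that every $h\in H$ is a scalar. The $R$-modules $hW$ and $W$ are isomorphic, so there is $D\in\GL(W)$ with $D(rw)=h(r)D(w)$ for all $r\in R$ and $w\in W$. If $v\in V$ and $h(v)=\lambda v$, then multiplication by $v$ sends the generalized $\mu$-eigenspace of $D$ into the generalized $\lambda\mu$-eigenspace. Now $h$ is diagonalizable on $V$ and $V^tW\ne 0$. So there are a generalized eigenvector $w$ of $D$, with eigenvalue $\mu\ne0$, and eigenvectors $v_1,\dots,v_t$ of $h$, with eigenvalues $\lambda_1,\dots,\lambda_t$, such that $v_t\cdots v_1w\ne 0$. The $t+1$ scalars
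$$
\mu,\quad\lambda_1\mu,\quad\dots,\quad\lambda_1\cdots\lambda_t\mu
$$
are eigenvalues of $D$, so two of them coincide. This gives a relation for $h$ of length at most $t\leq\nu$. By hypothesis, $h$ is a scalar.

Consequently $H$ is cyclic, generated by an element $h$ which acts on $V$ as a primitive $q$-th root of unity $\zeta$, where $q=|H|$. The action of $h$ on $L_0$ is diagonalizable and its eigenvalues are powers of $\zeta$. Since $V^qL_0\ne 0$, some eigenvector $w\in L_0$ satisfies $v_q\cdots v_1w\ne 0$ for suitable $v_i\in V$. Each multiplication by a $v_i$ multiplies the eigenvalue by $\zeta$, so one of the vectors $v_i\cdots v_1w$ is fixed by $H$. Call it $w_0$. The component of $ew_0$ in $L_0$ is $|H||G|^{-1}w_0\ne 0$. This contradicts $e\in N$.
\end{proof}

\section{Modular actions}

For modular actions the answer depends only on the variety. The Engel identity obtained in the next proof is a familiar consequence of excluding $U_2(\field)$ (compare \cite{DD98} for characteristic zero). We derive it in the form needed here.

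\begin{proposition}\label{prop:engel}
If $p>0$ and $U_2(\field)$ does not satisfy $\Gamma$, then $R^G$ is finitely generated.
\end{proposition}

\begin{proof}
Let $x,y$ be two of the variables, and let $I$ be the ideal of the commutative polynomial ring $\field[\xi,\eta]$ consisting of all $\sum\gamma_{ij}\xi^i\eta^j$ for which $\sum\gamma_{ij}x^iyx^j\in\Gamma$. Take $\alpha\ne\beta$ in $\field$. The matrix $a=\diag(\alpha,\beta)$ and the matrix unit $e_{12}$ generate $U_2(\field)$, so some $f(x,y)\in\Gamma$ satisfies $f(a,e_{12})\ne 0$. We may take $f$ homogeneous in $y$. Its degree in $y$ is not $0$, since $\Gamma\cap\field[x]=0$. That degree is less than $2$, since $e_{12}$ generates an ideal of square zero. Thus $f$ gives an element of $I$ which does not vanish at $(\alpha,\beta)$.

By the Nullstellensatz, $(\xi-\eta)^q\in I$ for some power $q$ of $p$. This says that $x^qy-yx^q\in\Gamma$, so all $q$-th powers in $R$ are central. Take $\Omega\subseteq R$ as in the Structure Theorem, and let $Z$ be the subalgebra generated by the elements $g(w)^q$, with $g\in G$ and $w\in\Omega$. Then $Z$ is central, $G$-stable and finitely generated, and $R$ is a finite $Z$-module. By Noether's theorem, $Z^G$ is finitely generated and $Z$ is a finite $Z^G$-module. Hence $R$ is a noetherian $Z^G$-module. Its submodule $R^G$ is finite over $Z^G$, and so it is a finitely generated algebra.
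\end{proof}

\begin{proposition}\label{prop:modular}
If the action of $G$ is modular and $U_2(\field)$ satisfies $\Gamma$, then $R^G$ is not finitely generated.
\end{proposition}

\begin{proof}
Let $S$ be the symmetric algebra of $V$, viewed as the algebra of polynomial functions on $V^*$. Write $f\mapsto\bar f$ for the natural surjection $R\to S$, and let $B\subseteq S^G$ be the image of $R^G$. Suppose that $R^G$ is finitely generated, so that $B$ is noetherian.

The sums $\sum_{g\in G}g(\bar f)$, with $f\in R$, lie in $B$ and form an ideal of $S^G$. This ideal is nonzero, by the linear independence of distinct automorphisms of the domain $S$. If $a$ is a nonzero element of it, then $S^G$ is isomorphic as a $B$-module to the ideal $aS^G$ of $B$. So $S^G$, and therefore $S$, is a finite $B$-module. It follows that $B_+S$ contains all forms of large degree. In particular, the elements of $B_+$ have no common zero in $V^*$ other than $0$.

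Let $g\in G$ have order $p$. It is unipotent and different from $1$, so there are $b,c\in V^*$ with
$$
b\ne 0,\qquad b\circ g=b,\qquad c\circ g=c+b.
$$
Since $U_2(\field)$ satisfies $\Gamma$, there is a homomorphism $\varphi\colon R\to U_2(\field)$ such that
$$
\varphi(v)=\begin{pmatrix}b(v)&c(v)\\0&0\end{pmatrix},\qquad v\in V.
$$
The upper right entry of $\varphi(v_1\cdots v_n)$ is $b(v_1)\cdots b(v_{n-1})c(v_n)$. Hence, for every $f\in R_+$, the upper right entry of $\varphi(g(f)-f)$ is $\bar f(b)$. Thus all elements of $B_+$ vanish at $b$, a contradiction.
\end{proof}

\section{Finitely generated invariants}

It remains to prove the converse of Theorem~\ref{th:fg}. In \cite{FM07}, a Galois correspondence reduces the problem to a small Hopf subalgebra, and initial segments of monomials are then examined. Neither step is available in $R$. The next lemma replaces both: it passes from $G$ to the stabilizer of a maximal ideal, and it expresses in a finite-dimensional space the fact that long invariants begin with short ones.

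Given an algebra $E$, we regard $V\otimes E$ as a right $E$-module through its second factor. Groups act diagonally on tensor products.

\begin{lemma}\label{le:initial}
Suppose that the action of $G$ is nonmodular and that $R^G$ is finitely generated. Let $E$ be a finite-dimensional algebra with a unique maximal two-sided ideal, and suppose that all inner cofactors of $\Gamma$ are identities of $E$. Let $\rho\colon T\to E$ be a surjective homomorphism, let $\mathfrak m$ be the inverse image of the maximal ideal, and let $H$ be the stabilizer of $\mathfrak m$ in $G$. If $\mathfrak m\ne T_+$ and $\ker\rho$ is $H$-stable, then, for the induced action of $H$ on $E$,
\begin{equation}\label{eq:initial}
(V\otimes E\otimes V)^H\subseteq\big((V\otimes E)^HE\big)\otimes V.
\end{equation}
\end{lemma}

\begin{proof}
Identify $T_+$ with $V\otimes T$ and $T_+^2$ with $V\otimes T\otimes V$, and let
$$
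\theta=1\otimes\rho\otimes 1\colon T_+^2\longrightarrow V\otimes E\otimes V.
$$
This map is $H$-equivariant. It vanishes on $\Gamma\cap T$, by the hypothesis on inner cofactors.

Let $n\geq 2$ exceed the degrees of the members of a finite homogeneous generating set of $R^G$, and let $f\in T^G\cap T_+^n$. The image of $f$ in $R$ lies in $(R^G_+)^2$. Since $T^G$ maps onto $R^G$, we get $f\in T^G_+T_++(\Gamma\cap T)$. For $a\in T^G_+$, $w\in T$ and $v\in V$, we have
$$
\theta(awv)=\big((1\otimes\rho)(a)\,\rho(w)\big)\otimes v,\qquad(1\otimes\rho)(a)\in(V\otimes E)^H.
$$
So $\theta(f)$ belongs to the right-hand side of \eqref{eq:initial}.

We finish by showing that every $\tau\in(V\otimes E\otimes V)^H$ equals $\theta(f)$ for such an $f$. The ideal $\mathfrak a=\ker\rho$ contains a power of $\mathfrak m$. It is therefore comaximal with $T_+^n$ and with $g(\mathfrak a)$, for each $g\notin H$. Hence it is comaximal with
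$$
\mathfrak b=T_+^n\cap\bigcap_{g\notin H}g(\mathfrak a),
$$
which means that $\rho(\mathfrak b)=E$. Choose $f_0\in V\mathfrak bV$ with $\theta(f_0)=\tau$. For $g\in H$ we have $\theta(g(f_0))=\tau$. For $g\notin H$ we have $g(\mathfrak b)\subseteq\mathfrak a$, and so $\theta(g(f_0))=0$. Thus $f=|H|^{-1}\sum_{g\in G}g(f_0)$ lies in $T^G\cap T_+^n$ and satisfies $\theta(f)=\tau$.
\end{proof}

We apply the lemma twice. Relations of length one are detected by a commutative algebra $E$, and longer relations by a matrix algebra.

\begin{proposition}\label{prop:one}
Suppose that the action of $G$ is nonmodular, that $\nu\geq 1$, and that some $g\ne 1$ in $G$ has the eigenvalue $1$. Then $R^G$ is not finitely generated.
\end{proposition}

\begin{proof}
Choose a nonzero $b\in V^*$ fixed by $g$, and let $H\ne 1$ be its stabilizer in $G$. Write $V=V^H\oplus V'$ as $H$-modules. Then $V'\ne 0$, $(V')^H=0$ and $b(V')=0$. Let $S^i$ denote the $i$-th symmetric power of $V'$.

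For $0\ne v\in V'$, the product $\prod_{h\in H}h(v)$ is a nonzero invariant in $S^{|H|}$, and this module is a quotient of $V'\otimes S^{|H|-2}\otimes V'$. Since invariants lift along surjections of $H$-modules, there is a least $j\geq 0$ such that
$$
(V'\otimes S^j\otimes V')^H\ne 0.
$$
We have $(V'\otimes S^i)^H=0$ for $0\leq i\leq j$. This is clear for $i=0$. For $i\geq 1$ it follows from the choice of $j$, because $V'\otimes S^i$ is a quotient of $V'\otimes S^{i-1}\otimes V'$.

Let $E=\bigoplus_{i=0}^jS^i$ be the quotient of the symmetric algebra of $V'$ by its components of degree greater than $j$. Define $\rho\colon T\to E$ by sending $v\in V^H$ to the scalar $b(v)$ and $v\in V'$ to its class in $E$. Then $\rho$ is surjective and $H$-equivariant. The algebra $E$ is local and commutative, so the inner cofactors of $\Gamma$ vanish on it. The ideal $\mathfrak m$ is the kernel of evaluation at $b$; it differs from $T_+$ and its stabilizer is $H$.

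If $R^G$ were finitely generated, Lemma~\ref{le:initial} would apply. Since $(V'\otimes E)^H=0$, the right-hand side of \eqref{eq:initial} is contained in $V^H\otimes E\otimes V$. But the left-hand side contains a nonzero element of $V'\otimes E\otimes V'$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:long}
Suppose that the action of $G$ is nonmodular and that $G$ does not consist of scalars. Let $s$ be the least length of a relation for a nonscalar element of $G$. If $2\leq s\leq\nu$, then $R^G$ is not finitely generated.
\end{proposition}

\begin{proof}
Let $\lambda_1\cdots\lambda_s=1$ be a relation for a nonscalar $g\in G$. By minimality, no nonempty proper subfamily of the $\lambda_i$ has product $1$.

We claim that the $\lambda_i$ are not all equal. Otherwise their common value $\lambda$ has order $s$. The element $g^s$ has the eigenvalue $1$, so it is a scalar because $s\geq 2$, and hence $g^s=1$. As $g$ is diagonalizable and nonscalar, it has a second eigenvalue $\lambda^j$, with $2\leq j\leq s$. This eigenvalue and $s-j$ copies of $\lambda$ form a relation of length $s-j+1<s$, which is impossible.

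We can therefore order the $\lambda_i$ so that $\lambda_2\ne\lambda_1$ and all further occurrences of the value $\lambda_1$ come at the end. Then the ordered pair $(\lambda_1,\lambda_2)$ occurs just once as a pair of cyclically consecutive terms. Put $\mu_0=1$ and $\mu_i=\lambda_1\cdots\lambda_i$. We have
\begin{equation}\label{eq:avoid}
\lambda_2\notin\{\mu_0,\dots,\mu_{s-1}\}.
\end{equation}
Indeed, $\lambda_2\ne 1$ and $\lambda_2\ne\lambda_1$, while $\lambda_2=\mu_i$ with $2\leq i<s$ would give a relation of length $i-1$ after cancellation of $\lambda_2$.

Fix a basis of $V$ consisting of eigenvectors of $g$, and for each eigenvalue $\lambda$ select one basis vector $v_\lambda$ belonging to it. Let $W$ have a basis $w_i$ indexed by the integers modulo $s$, with dual basis $w_i^*$, and let $E=\End(W)=W\otimes W^*$. Define $\rho\colon T\to E$ by
$$
\rho(v_\lambda)w_{i-1}=
\begin{cases}
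w_i&\text{if $\lambda=\lambda_i$,}\\
0&\text{otherwise,}
\end{cases}
\qquad i=1,\dots,s,
$$
and by sending the remaining basis vectors to $0$. Then $\sum_\lambda\rho(v_\lambda)$ is the cyclic shift, and $\rho(v_{\lambda_2})\rho(v_{\lambda_1})$ is the matrix unit $w_2\otimes w_0^*$. These two matrices generate $E$, so $\rho$ is surjective. Its kernel $\mathfrak m$ is a maximal ideal different from $T_+$. Let $H$ be the stabilizer of $\mathfrak m$. The operator $D$ given by $Dw_i=\mu_iw_i$ satisfies $D\rho(v)D^{-1}=\rho(g(v))$ for all $v\in V$. Thus $g\in H$, and $g$ acts on $E$ as conjugation by $D$.

Let $\tilde H$ be the group of all pairs $(h,C)\in H\times\GL(W)$ such that $h$ acts on $E$ as conjugation by $C$. By the Skolem--Noether theorem, $\tilde H$ is a central extension of $H$ by $\field^\times$. It acts on $V$ through $h$ and on $W$ through $C$, and
$$
V\otimes E\otimes V=P\otimes Q,\qquad\text{where $P=V\otimes W$ and $Q=W^*\otimes V$.}
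$$
The $\tilde H$-modules $W$ and $P$ are semisimple: $\field^\times$ acts on them by scalars, so projections can be averaged over $H$. Write $P=P_0\oplus P_1$, where $P_0$ is the sum of the simple submodules that are isomorphic to submodules of $W$, and $P_1$ is the sum of the other simple submodules.

Suppose now that $R^G$ is finitely generated. Since $s\leq\nu$, Lemma~\ref{le:initial} applies. We have
$$
(V\otimes E)^H=\Hom_{\tilde H}(W,P)\subseteq P_0\otimes W^*,
$$
and $P_0\otimes W^*$ is a right $E$-submodule of $V\otimes E$. So \eqref{eq:initial} gives $(P\otimes Q)^H\subseteq P_0\otimes Q$, that is, $(P_1\otimes Q)^H=0$. By averaging, every $H$-invariant linear form on $V\otimes E\otimes V$ vanishes on $P_1\otimes Q$.

One such form is obtained by interchanging the first and last letters and taking the trace:
$$
\Phi(v\otimes a\otimes v')=\tr\big(\rho(v')\,a\,\rho(v)\big).
$$
It is $H$-invariant because $\rho$ is equivariant and $H$ acts on $E$ by conjugations. The vector $v_{\lambda_2}\otimes w_0\in P$ is an eigenvector of $(g,D)$ with eigenvalue $\lambda_2$. All eigenvalues of $(g,D)$ on $P_0$ are among the $\mu_i$, so this vector lies in $P_1$, by \eqref{eq:avoid}. However,
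$$
\Phi\big(v_{\lambda_2}\otimes(w_0\otimes w_2^*)\otimes v_{\lambda_1}\big)=w_2^*\big(\rho(v_{\lambda_2})\rho(v_{\lambda_1})w_0\big)=1.
$$
This contradiction completes the proof.
\end{proof}

All cases have now been covered, and we can assemble the classification.

\begin{theorem}\label{th:main}
Let $\field$ be an infinite field, let $\Gamma$ be a proper T-ideal, and let $R$ be the corresponding relatively free algebra on a finite-dimensional vector space $V$. Let $G$ be a finite subgroup of $\GL(V)$.
\begin{enumerate}
\item If $|G|$ is invertible in $\field$, then $R^G$ is finitely generated if and only if no nonscalar element of $G$ fixes a nonzero element of $V^{\otimes s}$ for an integer $s$ with $1\leq s\leq\nu(\Gamma)$.
\item If $|G|$ is not invertible in $\field$, then $R^G$ is finitely generated if and only if $U_2(\field)$ does not satisfy $\Gamma$.
\end{enumerate}
\end{theorem}

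\begin{proof}
In (1), sufficiency is Theorem~\ref{th:fg}. If the condition fails, let $s\leq\nu$ be the least length of a relation for a nonscalar element of $G$. Then $R^G$ is not finitely generated, by Proposition~\ref{prop:one} if $s=1$ and by Proposition~\ref{prop:long} if $s\geq 2$. Part (2) follows from Propositions~\ref{prop:engel} and~\ref{prop:modular}.
\end{proof}

Taking $\Gamma=0$ gives the theorem of Dicks, Formanek and Kharchenko. In characteristic zero, the varieties in which all finite linear groups have finitely generated invariants, described in \cite{vK84}, are those with $\nu=0$. For generic matrices the two parts of the theorem merge into one.

\begin{corollary}\label{co:generic}
Let $R$ be the algebra generated by $d$ generic $m\times m$ matrices over $\field$, and let $G$ be a finite subgroup of $\GL(d,\field)$. Then $R^G$ is finitely generated if and only if no nonscalar element of $G$ has a relation of length less than $m$. For $m=2$, this means that $G$ acts freely on $V\setminus\{0\}$.
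\end{corollary}

\begin{proof}
Here $\Gamma$ is the ideal of identities of $M_m(\field)$, so $\nu=m-1$ by Proposition~\ref{prop:nu}. This settles the nonmodular case. In the modular case, Theorem~\ref{th:main} gives finite generation exactly when $m=1$. This agrees with the statement, since an element of order $p$ is nonscalar and has a relation of length $1$.
\end{proof}

The formation of generic matrices commutes with extension of scalars, so Corollary~\ref{co:generic} also holds over finite fields. A nonmodular finite subgroup of $\SL(2,\field)$ acts freely on nonzero vectors, and we recover the theorem of Formanek and Schofield. We also obtain a sharp form of the results of Fisher and Montgomery and of Guralnick, as well as nonscalar groups with finitely generated invariants for every matrix size.

\begin{corollary}\label{co:bound}
Let $R$ be the algebra generated by $d\geq 2$ generic $m\times m$ matrices.
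\begin{enumerate}
\item If $G$ contains a nonscalar element of order $q$ and $m>(q+1)/2$, then $R^G$ is not finitely generated.
\item Let $q$ be an odd prime, let $\zeta\in\field$ be a primitive $q$-th root of unity, and let $G$ be generated by $\diag(\zeta,\zeta^2,\dots,\zeta^2)$. Then $R^G$ is finitely generated whenever $m\leq(q+1)/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), let $g$ be nonscalar of order $q$, and note that $m\geq 2$. If a nonidentity power of $g$ has the eigenvalue $1$, then Corollary~\ref{co:generic} applies at once. Otherwise all eigenvalues of $g$ have order $q$. Then $g$ is diagonalizable and has eigenvalues $\lambda$ and $\lambda^j$ with $2\leq j<q$. Write $q=aj+r$, with $a\geq 1$ and $0\leq r<j$. The relation $(\lambda^j)^a\lambda^r=1$ has length $a+r$. Since $r-1\leq j-2\leq a(j-2)$, we have $2(a+r)\leq q+1$, so this length is less than $m$.

For (2), each nonidentity element of $G$ has the eigenvalues $\lambda$ and $\lambda^2$, for some $\lambda$ of order $q$. A relation $\lambda^a(\lambda^2)^b=1$ requires $a+2b\geq q$, and hence $a+b\geq(q+1)/2\geq m$.
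\end{proof}

The last corollary shows that finite generation does pass to subgroups, as it does in a free algebra by the Galois correspondence.

\begin{corollary}
In the setting of Theorem~\ref{th:main}, the following are equivalent: $R^G$ is finitely generated; $R^H$ is finitely generated for every subgroup $H$ of $G$; $R^H$ is finitely generated for every cyclic subgroup $H$ of $G$.
\end{corollary}

\begin{proof}
For nonmodular actions the criterion concerns one element of $G$ at a time. Let the action be modular. If $U_2(\field)$ does not satisfy $\Gamma$, all three conditions hold, by Proposition~\ref{prop:engel}. If it does, all three fail, by Proposition~\ref{prop:modular} applied to $G$ and to a subgroup of order $p$.
\end{proof}

Linear actions of infinite groups and of restricted Lie algebras also preserve T-ideals, so the same question can be asked for them. Our arguments rely on sums over $G$ and on separating the finitely many conjugates of a maximal ideal, and we have no criterion in those cases. For the free algebra they are treated in \cite{aK94} and \cite{FM07}.

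\begin{thebibliography}{99}

\bibitem{aB84}
\textsc{A. Braun},
The nilpotency of the radical in a finitely generated PI ring,
\textit{J. Algebra}~\textbf{89} (1984), 375--396.

\bibitem{pC85}
\textsc{P. M. Cohn},
\textit{Free Rings and Their Relations}, 2nd ed.,
Academic Press, London, 1985.

\bibitem{DF82}
\textsc{W. Dicks and E. Formanek},
Poincar\'e series and a problem of S.~Montgomery,
\textit{Linear and Multilinear Algebra}~\textbf{12} (1982/83), 21--30.

\bibitem{DD98}
\textsc{M. Domokos and V. Drensky},
A Hilbert--Nagata theorem in noncommutative invariant theory,
\textit{Trans. Amer. Math. Soc.}~\textbf{350} (1998), 2797--2811.

\bibitem{DD16}
\bysame,
Noether bound for invariants in relatively free algebras,
\textit{J. Algebra}~\textbf{463} (2016), 152--167.

\bibitem{DF04}
\textsc{V. Drensky and E. Formanek},
\textit{Polynomial Identity Rings},
Birkh\"auser, Basel, 2004.

\bibitem{FM07}
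\textsc{V. O. Ferreira and L. S. I. Murakami},
Finitely generated invariants of Hopf algebras on free associative algebras,
\textit{Linear Algebra Appl.}~\textbf{420} (2007), 70--78.

\bibitem{FM86}
\textsc{J. W. Fisher and S. Montgomery},
Invariants of finite cyclic groups acting on generic matrices,
\textit{J. Algebra}~\textbf{99} (1986), 430--437.

\bibitem{eF85}
\textsc{E. Formanek},
Noncommutative invariant theory,
in: Group Actions on Rings, \textit{Contemp. Math.}~\textbf{43}, Amer. Math. Soc., Providence, RI, 1985, 87--119.

\bibitem{FS85}
\textsc{E. Formanek and A. H. Schofield},
Groups acting on the ring of two $2\times 2$ generic matrices and a coproduct decomposition of its trace ring,
\textit{Proc. Amer. Math. Soc.}~\textbf{95} (1985), 179--183.

\bibitem{rG85}
\textsc{R. M. Guralnick},
Invariants of finite linear groups on relatively free algebras,
\textit{Linear Algebra Appl.}~\textbf{72} (1985), 85--92.

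\bibitem{vK84}
\textsc{V. K. Kharchenko},
Noncommutative invariants of finite groups and Noetherian varieties,
\textit{J. Pure Appl. Algebra}~\textbf{31} (1984), 83--90.

\bibitem{aK94}
\textsc{A. N. Koryukin},
On noncommutative invariants of bialgebras,
\textit{Algebra and Logic}~\textbf{33} (1994), 366--380.

\bibitem{iL69}
\textsc{I. V. L'vov},
Maximality conditions in algebras with identity relations,
\textit{Algebra i Logika}~\textbf{8} (1969), 449--459.

\bibitem{MS81}
\textsc{S. Montgomery and L. W. Small},
Fixed rings of Noetherian rings,
\textit{Bull. London Math. Soc.}~\textbf{13} (1981), 33--38.

\bibitem{eN26}
\textsc{E. Noether},
Der Endlichkeitssatz der Invarianten endlicher linearer Gruppen der Charakteristik $p$,
\textit{Nachr. Ges. Wiss. G\"ottingen} (1926), 28--35.

\bibitem{lR80}
\textsc{L. H. Rowen},
\textit{Polynomial Identities in Ring Theory},
Academic Press, New York, 1980.

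\end{thebibliography}

\end{document}
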